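\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\B{\mathcal{B}}
\def\g{\mathfrak{g}}
\def\n{\mathfrak{n}}
\def\Ad{\operatorname{Ad}}
\def\ad{\operatorname{ad}}
\def\Pf{\operatorname{Pf}}
\def\tr{\mathsf{T}}

\title[Interlacing for cominuscule Grassmannians]
{Interlacing and total positivity for cominuscule Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We develop an oscillation theory, in the sense of Gantmacher and Krein, for
every cominuscule Grassmannian $G/P$. A pair of totally positive points
determines one polynomial for each node of the Dynkin diagram. We prove that
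these polynomials have simple real roots, that the roots are indexed by the
boxes of the generalized Young diagram of $G/P$, and that they are strictly
monotone for the partial order on boxes. We deduce a Sturm comparison theorem,
an oscillation theorem in which zeros appear in the order of a standard
tableau, an inverse spectral theorem, and a characterization of Lusztig's
$(G/P)_{\geq 0}$ by the location of roots. One argument covers types $A$, $D$,
$E_6$ and $E_7$, and types $B$ and $C$ follow by folding.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Total positivity has been a spectral theory from its early days. Gantmacher
and Krein \cite{GK} showed that a totally positive matrix has simple positive
eigenvalues. Around this fact they built a theory of interlacing, oscillation
and inverse problems. When Lusztig \cite{L94,L98} defined total positivity for
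a split reductive group $G$ and its flag varieties, he extended the first of
these results: every element of $G_{>0}$ is regular and split semisimple. The
cells and the topology of $(G/P)_{\geq 0}$ have since been described in all
types \cite{Rie,GKL}. As far as we know, interlacing and the theory resting on
it have not been extended beyond matrices. It is not even evident what
interlacing should mean for a group such as $E_7$.

Building on Postnikov's work in type $A$ \cite{Pos}, Lam and Williams
\cite{LW} indexed the cells of a cominuscule Grassmannian by fillings of order
ideals in a poset $Q$. This poset, studied by Proctor \cite{Pro} and
Stembridge \cite{Ste}, has $\dim G/P$ elements, called boxes. Each box $b$ is
labeled by a node $i(b)$ of the Dynkin diagram.

The main result of this paper is that $Q$ is also the interlacing pattern of
total positivity. Let $\mu$ be the minuscule coweight defining $P$. For
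$g,h\in G_{>0}$, the $i$-th principal generalized minor of $g\,z^{-\mu}h$ is,
up to a power of $z$, a polynomial $A_i(z)$. Theorem \ref{thm:main} states that
\[
A_i(z)=A_i(0)\prod_{b\in Q,\ i(b)=i}\Bigl(1+\frac{z}{r_b}\Bigr),
\qquad\text{where $r_b>0$, and $r_b<r_{b'}$ whenever $b<b'$.}
\]
Real-rootedness fails for every dominant coweight which is neither zero nor
minuscule (Proposition \ref{prop:only}). Geometrically, the theorem attaches to
any two points $X,X'$ of $(G/P)_{>0}$ a \emph{spectrum}, which is a strictly
order-reversing map $Q\to(0,1)$ (Theorem \ref{thm:spectrum}).

We then derive four consequences. The numbers $r_b$ decrease when $h$ moves in
a positive direction (Theorem \ref{thm:comparison}). A positive path crosses the
Schubert divisors of a sign-twisted negative flag exactly once for each box, in
the order of a standard tableau of shape $Q$ (Theorem \ref{thm:oscillation}).
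The location of the roots characterizes $(G/P)_{\geq 0}$ among the real points
of $G/P$ (Theorem \ref{thm:converse}). Finally, a totally positive point $X$ is
determined by the spectrum of $(X,X)$ (Theorem \ref{thm:inverse}).

For $\mathrm{Gr}_{k,2k}$, the statement about the middle node is the
Gantmacher--Krein theorem. For any ordinary Grassmannian, the spectrum of
$(X,X)$ is the Gelfand--Tsetlin pattern of an orthogonal projection \cite{GS},
and its weak monotonicity is Cauchy's interlacing theorem. Total positivity of
such projections was studied by Bloch and Karp \cite{BlK}. Eigenvalue
functions of Gelfand--Tsetlin type on compact Hermitian symmetric spaces were
computed by Bonechi, Qiu and Tarlini in the classical types \cite{BQT}, with
partial results for $E_6$ and $E_7$ in \cite{BQTV}. Those works concern
self-adjoint operators. Our pairs $(X,X')$, which are parabolic analogues of
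the totally positive maximal tori studied in \cite{BK}, give operators that are
not self-adjoint. The classical substitute is to count sign changes of vectors,
but we know no version of this for $E_6$ or $E_7$. Non-negativity of Pl\"ucker
coordinates is not enough either, already in type $D_4$ (Section
\ref{sec:types}).

Our proof uses a rigidity property of positive quadruples of flags. A collision
between two roots would allow such a quadruple to be bent along a whole real
line without losing positivity, and we show that this cannot happen.

{\bf Organization.} Sections \ref{sec:flags} and \ref{sec:comin} collect what we
need about flag varieties and about $Q$. Section \ref{sec:rigid} proves the
rigidity lemma, and Section \ref{sec:interlace} proves the interlacing theorem.
Comparison and oscillation are treated in Section \ref{sec:sturm}, and the
spectrum of a pair of points in Section \ref{sec:spectrum}. Section
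\ref{sec:types} makes the results explicit in types $A$, $D$ and $E$.

\section{Positive flags}\label{sec:flags}

\subsection{Pinning and minors}
Let $G$ be a simple, simply connected complex algebraic group, split over $\R$,
with pinning $(T,B^+,B^-,x_i,y_i;\,i\in I)$. Let $U^\pm$ be the unipotent radical
of $B^\pm$, and let $W$ be the Weyl group, with longest element $w_0$ and real
representatives $\dot w$. Write $x_i(t)=\exp(te_i)$ and $y_i(t)=\exp(tf_i)$. Let
$\kappa$ be the Killing form of $\g=\operatorname{Lie}G$.

A \emph{flag} is a Borel subgroup $F$. We write $g\cdot F=gFg^{-1}$, and $\n(F)$
for the Lie algebra of the unipotent radical of $F$. Put $\n^\pm=\n(B^\pm)$.

Let $g\mapsto g^\tr$ be the anti-automorphism fixing $T$ pointwise and
exchanging $x_i(t)$ with $y_i(t)$. Let $V_i$ be the irreducible module of
highest weight $\omega_i$, with highest weight vector $v_i$. It carries a
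symmetric bilinear form with $(gv,v')=(v,g^\tr v')$ and $(v_i,v_i)=1$. This form
is positive definite on real vectors, and distinct weight spaces are orthogonal.
For $\gamma\in B^-\dot wB^+$, the principal minor $(v_i,\gamma v_i)$ vanishes
exactly when $s_i$ occurs in a reduced word for $w$. In particular,
$\gamma\cdot B^+$ is opposite to $B^-$ exactly when no principal minor of
$\gamma$ vanishes.

\subsection{Totally positive parts}
The monoid $U^-_{\geq0}$ is generated by the $y_i(t)$ with $t\geq 0$. Its subset
$U^-_{>0}$ consists of the products with positive parameters along a reduced
word for $w_0$. Their transposes are $U^+_{\geq0}$ and $U^+_{>0}$, and $T_{>0}$
is the identity component of $T(\R)$. We use the following results of Lusztig
\cite[\S\S2, 4, 8]{L94}.

\begin{enumerate}
\item[(P1)] The set $U^-_{>0}$ is connected, open in $U^-(\R)$, and dense in
$U^-_{\geq 0}$. It is stable under multiplication by $U^-_{\geq0}$ on either
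side and under conjugation by $T_{>0}$. Every $u\in U^-_{\geq0}$ is a product of
at most $\ell(w_0)$ generators, and $u\in U^-_{>0}$ if and only if $u\cdot B^+$
is opposite to $B^+$.
\item[(P2)] We have $U^-_{>0}T_{>0}U^+_{>0}=U^+_{>0}T_{>0}U^-_{>0}$. This set is
denoted $G_{>0}$.
\item[(P3)] We have $U^-_{>0}\cdot B^+=U^+_{>0}\cdot B^-$. This set $\B_{>0}$ is
a connected component of the set of real flags opposite to both $B^+$ and $B^-$.
Its closure $\B_{\geq0}$ satisfies $G_{>0}\cdot\B_{\geq0}\subset\B_{>0}$.
\end{enumerate}

For a parabolic subgroup $P\supset B^+$, the images of $\B_{>0}$ and
$\B_{\geq0}$ in $G/P$ are $(G/P)_{>0}$ and $(G/P)_{\geq0}$.

Let $g\mapsto\bar g$ be the automorphism which fixes $T$ pointwise and sends
$x_i(t),y_i(t)$ to $x_i(-t),y_i(-t)$. It is conjugation by an element of $T$.
The reverse of a reduced word for $w_0$ is again one, so the map
$g\mapsto\bar g^{-1}$ preserves each of $U^+_{>0}$, $U^-_{>0}$ and $G_{>0}$.

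\begin{lemma}\label{lem:triples}
\begin{enumerate}
\item Let $q=utn\in U^-_{>0}T_{>0}U^+_{>0}$. Then $q\cdot B^+=u\cdot B^+$, and
$q\cdot B^-=uu'\cdot B^+$ for some $u'\in U^-_{>0}$.
\item Let $u_1,u_2,u_3\in U^-_{>0}$. Then
\[
(u_1\cdot B^+,\ u_1u_2\cdot B^+,\ u_1u_2u_3\cdot B^+)=q\cdot(B^+,\ c\cdot B^-,\ B^-)
\]
for some $q\in G_{>0}$ and $c\in U^+_{>0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $tn\cdot B^-\in\B_{>0}$. For (2), write
$u_3\cdot B^+=n'\cdot B^-$ with $n'\in U^+_{>0}$. Then write
$u_2n'=ntu\in U^+_{>0}T_{>0}U^-_{>0}$, and put $q=u_1n$. We get
$q\cdot B^+=u_1\cdot B^+$ and $q\cdot B^-=u_1u_2n'\cdot B^-$. Also
$q^{-1}u_1u_2\cdot B^+=tu\cdot B^+$ lies in $\B_{>0}=U^+_{>0}\cdot B^-$.
\end{proof}

\section{Cominuscule Grassmannians and their polynomials}\label{sec:comin}

Fix a cominuscule node $j\in I$, so that $\alpha_j$ has coefficient $1$ in the
highest root. Let $\mu\in\operatorname{Lie}T$ be the fundamental coweight at $j$.
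The eigenspaces of $\ad\mu$ give a grading
\[
\g=\g_{-1}\oplus\g_0\oplus\g_1,\qquad \g_{\pm1}\subset\n^\pm .
\]
Let $P$, $P^-$ and $L=P\cap P^-$ be the connected subgroups with Lie algebras
$\g_0\oplus\g_1$, $\g_{-1}\oplus\g_0$ and $\g_0$.

\subsection{The poset $Q$}
Let $W^j$ be the set of minimal length representatives of $W$ modulo the
stabilizer of $\mu$. The poset $Q$, denoted $Q^j$ in \cite{LW}, is the heap of
the longest element of $W^j$. We need two of its properties \cite{Ste}.

\begin{enumerate}
\item[(Q1)] Two boxes whose labels are equal or adjacent are comparable, and
these relations generate the order of $Q$.
\item[(Q2)] The elements $w\in W^j$ correspond to the order ideals
$O_w\subset Q$. If $b_1,\dots,b_k$ is a linear extension of $O_w$, then
$s_{i(b_k)}\cdots s_{i(b_1)}$ is a reduced expression for $w$.
\end{enumerate}

Let $d_i(O)$ be the number of boxes of $O$ with label $i$, and put $d_i=d_i(Q)$.
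Roots take only the values $0,\pm1$ on $W\mu$. So when the expression in (Q2) is
applied to $\mu$, each reflection subtracts one simple coroot. Hence
$\mu-w\mu=\sum_id_i(O_w)\alpha_i^\vee$, that is,
\begin{equation}\label{eq:depth}
d_i(O_w)=\langle\omega_i-w^{-1}\omega_i,\mu\rangle .
\end{equation}

\subsection{The polynomials}
Define the \emph{depth} of a weight $\nu$ of $V_i$ to be
$\langle\omega_i-\nu,\mu\rangle$. The longest element of $W^j$ sends $\mu$ to
$w_0\mu$. So the lowest weight has depth $d_i$, and all depths lie in
$\{0,\dots,d_i\}$.

Let $D(z)$ be the operator on $V_i$ which multiplies vectors of depth $m$ by
$z^m$. It commutes with $L$. For $z\neq0$ it is a scalar multiple of the action
of an element of $T$, whose image in the adjoint group is $\tau_z=z^{-\mu}$.
Note that $\tau_z$ acts on $\g_p$ by $z^{-p}$.

\begin{definition}
For $g,h\in G$ and $i\in I$, let
\[
A_i(g,h;z)=(v_i,\ gD(z)h\,v_i).
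\]
We call $(g,h)$ a \emph{positive pair} if $g\in U^+_{>0}$ and $h\in U^-_{>0}$.
\end{definition}

Each $A_i$ is a polynomial in $z$ of degree at most $d_i$. If $g,h\in G_{>0}$,
then by (P2) the $A_i(g,h;z)$ are positive multiples of the polynomials of a
positive pair. So nothing is lost by working with positive pairs. We also have
\begin{equation}\label{eq:sym}
A_i(g,h;z)=A_i(h^\tr,g^\tr;z)=A_i(\bar g,\bar h;z).
\end{equation}

For $p,q\in\{0,1\}$ put $A_i^{pq}=(f_i^pv_i,\ gD(z)h\,f_i^qv_i)$, so that
$A_i=A_i^{00}$. We abbreviate $C_i=A_i^{01}$. The determinantal identity of Fomin
and Zelevinsky \cite[Theorem 1.17]{FZ} becomes, for all $g,h\in G$,
\begin{equation}\label{eq:FZ}
A_i^{00}A_i^{11}-A_i^{10}A_i^{01}
=z^{\delta_{ij}}\prod_{l\neq i}A_l^{-\langle\alpha_i,\alpha_l^\vee\rangle}.
\end{equation}
The factor $z^{\delta_{ij}}=\alpha_i(\tau_z)^{-1}$ comes from normalizing $D(z)$
to fix the highest weight vectors.

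\section{Rigidity of positive quadruples}\label{sec:rigid}

The flags in the next lemma form a positive quadruple in the sense of Fock and
Goncharov \cite{FG}. The first step of the proof is a version for quadruples of
Lusztig's result that $\B_{>0}$ is a connected component; see also \cite{GW}.

\begin{lemma}\label{lem:rigid}
Let $u,u'\in U^-_{>0}$, and put
\[
(E_1,E_2,E_3,E_4)=(B^+,\ u\cdot B^+,\ uu'\cdot B^+,\ B^-).
\]
Suppose that real elements $\zeta_a\in\n(E_a)$ commute pairwise and satisfy
$\zeta_1+\zeta_2+\zeta_3+\zeta_4=0$. Then $\zeta_4=0$.
\end{lemma}

\begin{proof}
Let $\chi:U^-(\R)\to\R$ be the homomorphism with $\chi(y_i(t))=t$ for all $i$. It
is non-negative on $U^-_{\geq0}$. By (P1), each set
$\{u\in U^-_{\geq0}:\chi(u)\leq c\}$ is a finite union of continuous images of
simplices, and so is compact.

For $t\in\R$ define
\[
E_2(t)=\exp(t\zeta_1)\cdot E_2,\qquad p(t)=\exp(-t\zeta_4)uu',\qquad
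E_3(t)=p(t)\cdot B^+.
\]
The flag $E_2(t)$ is opposite to $B^+$, because $\exp(t\zeta_1)$ fixes $B^+$. By
hypothesis,
\[
\exp(t\zeta_1)\exp(t\zeta_2)=\exp(-t\zeta_4)\exp(-t\zeta_3),
\]
and this element sends $(E_2,E_3)$ to $(E_2(t),E_3(t))$. So $E_2(t)$ is also
opposite to $E_3(t)$.

Let $S$ be the set of $t$ for which there are $u_t,u'_t\in U^-_{>0}$ with
$E_2(t)=u_t\cdot B^+$ and $u_tu'_t=p(t)$. Then $0\in S$, and $S$ is open by (P1).
Suppose $t$ is the limit of a sequence in $S$. Along that sequence $\chi$ is
bounded on both factors, since its two values are non-negative with bounded sum.
Passing to a subsequence, we obtain $u_t,u'_t\in U^-_{\geq0}$ with
$E_2(t)=u_t\cdot B^+$ and $u_tu'_t=p(t)$. By the previous paragraph, both
$u_t\cdot B^+$ and $u'_t\cdot B^+$ are opposite to $B^+$. Thus $t\in S$ by (P1),
and we conclude that $S=\R$.

In particular $p(t)\in U^-_{\geq0}$ for every real $t$. The function $\chi(p(t))$
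is affine and non-negative on $\R$, hence constant. So $p(t)$ stays in a compact
set. Since $\exp:\n^-\to U^-$ is a homeomorphism, this forces $\zeta_4=0$.
\end{proof}

\section{Interlacing}\label{sec:interlace}

\begin{theorem}\label{thm:main}
Let $(g,h)$ be a positive pair. There is a unique strictly order-preserving map
$Q\to\R_{>0}$, $b\mapsto r_b=r_b(g,h)$, such that for every $i\in I$,
\[
A_i(g,h;z)=c_i\prod_{b\in Q,\ i(b)=i}(z+r_b)
\]
with a non-zero constant $c_i$. Each $r_b$ depends continuously on $(g,h)$.
\end{theorem}

We will show that roots cannot escape to $0$ or $\infty$, that they cannot
collide, and that the theorem holds for one positive pair.

\begin{lemma}\label{lem:ends}
For a positive pair, $A_i$ has degree $d_i$ and has no root in $[0,\infty)$.
\end{lemma}

\begin{proof}
Let $F\in\B_{\geq0}$ and $u\in U^-_{>0}$. Then $ug\cdot F\in\B_{>0}$ by (P3), so
$g\cdot F$ is opposite to $B^-$. Hence $(v_i,gv)\neq0$ whenever $v$ spans the
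$F$-stable line of $V_i$.

For $z>0$, the vector $D(z)hv_i$ spans the line of the flag
$\tau_zh\cdot B^+\in\B_{>0}$. So $A_i(z)\neq0$. Since $h\cdot B^+$ is opposite to
$B^-$ and to $B^+$, the components of $hv_i$ of depths $0$ and $d_i$ are non-zero.
They span the lines of the limits of $\tau_zh\cdot B^+$ as $z\to0$ and
$z\to\infty$. These limits lie in $\B_{\geq0}$, so the coefficients of $1$ and
$z^{d_i}$ in $A_i$ are non-zero.
\end{proof}

\begin{proposition}\label{prop:collide}
Let $(g,h)$ be a positive pair and let $z_0\neq0$ be real.
\begin{enumerate}
\item If $i$ and $l$ are adjacent, then $A_i$ and $A_l$ do not both vanish at
$z_0$.
\item No $A_i$ has a multiple root at $z_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume first that $G$ is simply laced. Put $F=h\cdot B^+$ and
$E=g^{-1}\cdot B^-$. The flags $E$ and $\tau_{z_0}\cdot F$ are real. So there are
$k\in G(\R)$ and $w\in W$ with
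\[
k\cdot E=B^-,\qquad k\tau_{z_0}\cdot F=\dot w\cdot B^+ .
\]
Then $gk^{-1}\in B^-$, and $kD(z_0)hv_i$ is a non-zero multiple of $\dot wv_i$.
Therefore
\begin{equation}\label{eq:local}
A_i(z_0s)=a_i\,(v_i,\ kD(s)k^{-1}\dot wv_i)
\end{equation}
for a constant $a_i\neq0$. In particular, $A_i(z_0)=0$ exactly when $s_i$ occurs
in $w$. Put $M=\Ad(k)\mu$.

\smallskip
\emph{Claim. If a real element $\eta\in\n^-\cap\Ad(\dot w)\n^+$ is conjugate to a
non-zero root vector, then $\kappa(\eta,M)\neq0$.}
\smallskip

Suppose $\kappa(\eta,M)=0$. Put $\xi=\Ad(k^{-1})\eta=\xi_{-1}+\xi_0+\xi_1$, with
$\xi_p\in\g_p$. For a long root vector $e$, the operator $(\ad e)^2$ is a scalar
multiple of $Z\mapsto\kappa(e,Z)e$. As $\kappa(\xi,\mu)=0$, we get
\[
0=[\xi,[\mu,\xi]]=[\xi,\xi_1-\xi_{-1}]
=[\xi_0,\xi_1]-2[\xi_1,\xi_{-1}]-[\xi_0,\xi_{-1}].
\]
The three terms have different degrees, so $\xi_{-1},\xi_0,\xi_1$ commute
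pairwise.

Now $\xi\in\n(E)$, and
$\xi'=\Ad(\tau_{z_0}^{-1})\xi=z_0^{-1}\xi_{-1}+\xi_0+z_0\xi_1$ lies in $\n(F)$.
The four real elements
\[
(z_0-1)\xi_1\in\n(B^+),\quad -\xi'\in\n(F),\quad
(z_0^{-1}-1)\xi_{-1}\in\n(B^-),\quad \xi\in\n(E)
\]
commute pairwise and have sum zero. Moreover,
\[
g\cdot(B^+,F,B^-,E)=(B^+,\ gh\cdot B^+,\ gh\cdot B^-,\ B^-).
\]
Since $gh\in G_{>0}$, Lemma \ref{lem:triples}(1) shows that this quadruple has
the form required in Lemma \ref{lem:rigid}. Hence $\xi=0$, a contradiction. This
proves the claim.

Suppose (1) fails. Then a reduced word $i_1,i_2,\dots$ for $w$ contains two
letters which are adjacent nodes. The space $\n^-\cap\Ad(\dot w)\n^+$ is spanned
by the root spaces of the roots $-\beta_m$, where
$\beta_m=s_{i_1}\cdots s_{i_{m-1}}\alpha_{i_m}$. Let $m$ be minimal such that
$i_m$ is adjacent to some $i_p$ with $p<m$. The nodes $i_1,\dots,i_{m-1}$ are then
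pairwise non-adjacent. It follows that they are distinct from each other and from
$i_m$. Thus
\[
\beta_p=\alpha_{i_p},\qquad
\beta_m=\alpha_{i_m}+\sum_{q<m,\ i_q\text{ adjacent to }i_m}\alpha_{i_q},
\]
and $\langle\beta_m,\beta_p^\vee\rangle=1$. So $\beta_m-\beta_p$ is a root. The
root spaces of $-\beta_m$ and $-\beta_p$ span a plane on which the corresponding
$\mathrm{SL}_2$ acts by its standard representation. Every non-zero vector of this
plane is therefore conjugate to a root vector. But the plane contains a non-zero
real vector orthogonal to $M$, contrary to the claim. This proves (1).

By (1), $w$ is a product of distinct commuting simple reflections. Suppose
$A_i(z_0)=0$. Then $\dot wv_i$ is a non-zero multiple of $f_iv_i$, and
$f_i\in\n^-\cap\Ad(\dot w)\n^+$. We have $D'(1)=\langle\omega_i,\mu\rangle-\mu$.
So by \eqref{eq:local}, $A_i'(z_0)$ is a non-zero multiple of $(v_i,Mf_iv_i)$.
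This number is the coefficient of $e_i$ in $M$, which is a non-zero multiple of
$\kappa(f_i,M)$. The claim now gives (2).

If $G$ is not simply laced, then $(G,j)$ is $(B_n,1)$ or $(C_n,n)$. As in
\cite[\S1]{L94}, $G$ is the fixed group of a diagram involution of a simply
connected group $\tilde G$ of type $D_{n+1}$ or $A_{2n-1}$. A node $i$ of $G$ is an
orbit of nodes $\tilde\imath$, and $x_i(t),y_i(t)$ are the corresponding commuting
products. A reduced word for $w_0$ expands to a reduced word for $\tilde w_0$, so a
positive pair for $G$ is a positive pair for $\tilde G$. The orbit $j$ is a single
cominuscule node with the same coweight $\mu$, and $\omega_{\tilde\imath}$ restricts
to $\omega_i$. Hence $A_i=\tilde A_{\tilde\imath}$. Adjacent orbits have adjacent
representatives, so both statements follow from those for $\tilde G$.
\end{proof}

\begin{lemma}\label{lem:start}
The factorization in Theorem \ref{thm:main} exists for at least one positive pair.
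\end{lemma}

\begin{proof}
Fix a linear extension $b_1,\dots,b_N$ of $Q$. Let $i_k=i(b_k)$, and let
$w_k\in W^j$ correspond to the ideal $O_k=\{b_1,\dots,b_k\}$. For
$t_1,\dots,t_k>0$ put
\[
h_k=y_{i_1}(t_1)\cdots y_{i_k}(t_k),\qquad
A_i^{(k)}(z)=A_i(h_k^\tr,h_k;z)=(h_kv_i,D(z)h_kv_i).
\]
The coefficients of $A_i^{(k)}$ are the squared norms of the depth components of
$h_kv_i$. So they are non-negative, and the constant term is positive. Since
$h_k\in B^+\dot w_k^{-1}B^+$, the vector $h_kv_i$ is a non-zero vector of weight
$w_k^{-1}\omega_i$ plus vectors of higher weight. By \eqref{eq:depth},
$A_i^{(k)}$ has degree exactly $d_i(O_k)$.

We choose the $t_k$ inductively so that, for some $0<r_1<\dots<r_k$, the roots of
each $A_i^{(k)}$ are the numbers $-r_m$ with $i_m=i$. For $k=0$ there is nothing
to arrange. Suppose $t_1,\dots,t_k$ are chosen, and let $i=i_{k+1}$. For $l\neq i$
we have $A_l^{(k+1)}=A_l^{(k)}$, because $y_i(t)$ fixes $v_l$. The polynomial
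$A_i^{(k+1)}$ has degree one more than $A_i^{(k)}$, and tends to it as
$t_{k+1}\to0$. For small $t_{k+1}$ it therefore has a real root close to each root
of $A_i^{(k)}$, and one further root of large absolute value. That root is real,
and it is negative since the coefficients are non-negative. This completes the
induction.

For $k=N$ each polynomial has the maximal degree $d_i$ and simple roots. So the
arrangement of roots persists for $(h^\tr,h)$ when $h\in U^-_{>0}$ is close to
$h_N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The boxes with a given label form a chain, which gives uniqueness. By Lemma
\ref{lem:ends} the degrees of the $A_i$ are constant, so their roots vary
continuously.

Let $S$ be the set of positive pairs for which the factorization exists. It is
open, and it is non-empty by Lemma \ref{lem:start}. At a positive pair in the
closure of $S$, we obtain a factorization with a weakly order-preserving map $r$.
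Its values are positive by Lemma \ref{lem:ends}. By Proposition
\ref{prop:collide}, $r_b\neq r_{b'}$ whenever $b\ne b'$ have equal or adjacent
labels. By (Q1), $r$ is strictly order-preserving. Thus $S$ is closed. The set of
positive pairs is connected, so it equals $S$.
\end{proof}

Depth, $D(z)$ and $A_i$ can be defined in the same way for any dominant coweight.
Only minuscule coweights give real roots.

\begin{proposition}\label{prop:only}
Let $\mu$ be a dominant coweight, for $G$ of any type, and suppose that
$m=\langle\beta,\mu\rangle\geq2$ for some root $\beta$. Then some $A_i$ has a
non-real root for some positive pair.
\end{proposition}

\begin{proof}
Write $\beta=w\alpha_i$. Then $w<ws_i$. The open Richardson variety of this pair
is the curve of flags $\dot wy_i(t)\cdot B^+$ with $t\neq0$, and it meets
$\B_{\geq0}$ by \cite{Rie}. Approximate a point of the intersection by flags
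$h\cdot B^+$ with $h\in U^-_{>0}$. After rescaling, $hv_i$ tends to
$\dot w(v_i+tf_iv_i)$, and $A_i(h^\tr,h;z)$ tends to $z^p(1+t^2z^m)$ for some $p$.
The limit has a non-real root, so nearby polynomials do too.
\end{proof}

\section{Comparison and oscillation}\label{sec:sturm}

We return to the cominuscule setting.

\begin{theorem}\label{thm:comparison}
Let $(g,h)$ be a positive pair. As functions of $t\geq0$, both $r_b(g,hy_i(t))$
and $r_b(x_i(t)g,h)$ are strictly decreasing if $i(b)=i$, and constant otherwise.
\end{theorem}

A \emph{positive path} is a continuous map $h:[0,\infty)\to U^-$ such that
$h(0)=1$, such that $h(s)^{-1}h(t)\in U^-_{>0}$ for $s<t$, and such that
$h(t)\cdot B^+\to B^-$ as $t\to\infty$.

\begin{theorem}\label{thm:oscillation}
Let $g\in U^+_{>0}$ and let $h(t)$ be a positive path. The function
$t\mapsto A_i(g,h(t);-1)$ has exactly $d_i$ zeros. They can be indexed as $t_b$
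with $i(b)=i$, in such a way that $b\mapsto t_b$ is strictly order-preserving on
$Q$.
\end{theorem}

These zeros are the times at which $h(t)\cdot B^+$ meets the $i$-th Schubert
divisor of the flag $\tau_{-1}g^{-1}\cdot B^-$. So for every positive path, the
divisors are met in the order of a standard tableau of shape $Q$, with ties only
between incomparable boxes. By (Q2), their labels spell from right to left a
reduced word for the longest element of $W^j$.

\begin{proof}[Proof of Theorems \ref{thm:comparison} and \ref{thm:oscillation}]
Fix $g\in U^+_{>0}$, and let $h$ vary in $U^-_{>0}$. If $h\to1$, then $A_i\to1$, so
every $r_b\to\infty$. If $h\cdot B^+\to B^-$, then a rescaling of $A_i$ tends to
$z^{d_i}(v_i,g\dot w_0v_i)$. This is non-zero because $g\cdot B^-$ is opposite to
$B^-$. So in this case every $r_b\to0$.

By \eqref{eq:sym} it is enough to treat $r_b(g,hy_i(t))$. Replacing $h$ by
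$hy_i(t)$ replaces $A_i$ by $A_i+tC_i$, and does not change the other $A_l$. For
$i(b)=i$ we obtain
\[
\frac{d}{dt}\Big|_{t=0}r_b(g,hy_i(t))=\frac{C_i(-r_b)}{A_i'(-r_b)} .
\]
By Proposition \ref{prop:collide}(1), the right side of \eqref{eq:FZ} is non-zero
at $z=-r_b$. Hence $C_i(-r_b)\neq0$. The derivative above is thus a continuous,
nowhere vanishing function of the positive pair, and so it has constant sign.

If this sign were positive, we would have $r_b(g,hu)\geq r_b(g,h)$ for all
$u\in U^-_{\geq0}$. By (P3) we can let $u\cdot B^+\to B^-$ with $u\in U^-_{>0}$.
Then $hu\cdot B^+\to B^-$ and $r_b(g,hu)\to0$, a contradiction. This proves Theorem
\ref{thm:comparison}.

Every node occurs in a reduced word for $w_0$. So along a positive path, each
$r_b(g,h(t))$ decreases strictly from $\infty$ to $0$. Let $t_b$ be the unique time
at which it equals $1$. If $b<b'$, then $r_{b'}>1$ at time $t_b$, and hence
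$t_b<t_{b'}$. This proves Theorem \ref{thm:oscillation}.
\end{proof}

\section{The spectrum of a pair of points}\label{sec:spectrum}

\subsection{Definition of the spectrum}
We view points of $G/P$ and $G/P^-$ as parabolic subgroups. Two such points $X,Y$
are \emph{opposite} if $(X,Y)=k\cdot(P,P^-)$ for some $k\in G$. The element $k$ is
unique up to right multiplication by $L$. So
\begin{equation}\label{eq:gamma}
\Gamma(z)=kD(z)k^{-1}\qquad\text{and}\qquad\gamma(z)=k\tau_zk^{-1}
\end{equation}
depend only on $(X,Y)$. For $X'=a\cdot P$ put $X'^\perp=(a^\tr)^{-1}\cdot P^-$. If
$X$ is opposite to $Y=X'^\perp$, we define
\[
A_i[X,X'](z)=(v_i,\Gamma(z)v_i)=A_i(k,k^{-1};z).
\]
This polynomial takes the value $1$ at $z=1$.

\begin{theorem}\label{thm:spectrum}
Let $X,X'\in(G/P)_{>0}$. Then $X$ is opposite to $X'^\perp$, and there is a unique
strictly order-reversing map $\lambda:Q\to(0,1)$ such that for all $i$,
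\begin{equation}\label{eq:lambda}
A_i[X,X'](z)=\prod_{b\in Q,\ i(b)=i}(1-\lambda_b+\lambda_bz).
\end{equation}
\end{theorem}

We call $\lambda=\lambda(X,X')$ the \emph{spectrum} of $(X,X')$.

\begin{proof}
Write $X=a\cdot P$ and $X'^\perp=c^{-1}\cdot P^-$ with $a\in U^-_{>0}$ and
$c\in U^+_{>0}$. By (P2), $ca=utn\in U^-_{>0}T_{>0}U^+_{>0}$. The element
$k=an^{-1}=c^{-1}ut$ sends $(P,P^-)$ to $(X,X'^\perp)$. With $u'=t^{-1}ut$, we
compute using \eqref{eq:sym} that
\[
A_i[X,X'](z)=(v_i,\ n^{-1}D(z)t^{-1}u^{-1}v_i)
=\omega_i(t)^{-1}A_i\bigl(\bar n^{-1},\overline{u'}^{\,-1};z\bigr).
\]
The last pair is positive. Apply Theorem \ref{thm:main} and put
$\lambda_b=1/(1+r_b)$.
\end{proof}

\subsection{A characterization of total non-negativity}

\begin{theorem}\label{thm:converse}
For a real point $X$ of $G/P$, the following are equivalent.
\begin{enumerate}
\item $X\in(G/P)_{\geq0}$.
\item For all $g\in G_{>0}$ and $X'\in(G/P)_{>0}$, the point $g\cdot X$ is opposite
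to $X'^\perp$, and all roots of all $A_i[g\cdot X,X']$ are real and negative.
\item For all $g\in G_{>0}$ and $X'\in(G/P)_{>0}$, the point $g\cdot X$ is opposite
to $X'^\perp$, and no $A_i[g\cdot X,X']$ has a positive real root.
\end{enumerate}
\end{theorem}

\begin{proof}
By (P3) and Theorem \ref{thm:spectrum}, (1) implies (2). Clearly (2) implies (3).

Assume (3). Call a triple of flags \emph{negative} if it has the form
\[
(F,H,E)=g^{-1}\cdot(B^+,\ c^{-1}\cdot B^-,\ B^-),\qquad g\in G_{>0},\ c\in U^+_{>0}.
\]
Given such a triple, let $Y$ be the conjugate of $P^-$ containing $H$. Then
$g\cdot Y=X'^\perp$ for the totally positive point $X'=c^\tr\cdot P$. By (3), $X$ is
opposite to $Y$. Let $\gamma(z)$ be attached to $(X,Y)$ by \eqref{eq:gamma}. Again
by (3), the flag $g\gamma(z)g^{-1}\cdot B^+$ is opposite to $B^-$ for $z>0$. In
other words,
\begin{equation}\label{eq:opp}
\gamma(z)\cdot F\text{ is opposite to }E\text{ for all }z>0.
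\end{equation}

Now take any $q=utn\in U^-_{>0}T_{>0}U^+_{>0}$. We can write $u=u_1u_2u_3$ with all
factors in $U^-_{>0}$, by choosing $u_1$ and $u_2$ close to $1$. Put
$F=\bar u_1\cdot B^+$ and $H=\bar u_1\bar u_2\cdot B^+$. Applying the bar
automorphism to both parts of Lemma \ref{lem:triples}, we see that
\[
(F,H,\bar q\cdot B^+)\qquad\text{and}\qquad(F,H,\bar q\cdot B^-)
\]
are negative triples. They give the same $Y$ and the same $\gamma(z)$. By
\eqref{eq:opp}, the real flags
\[
F(z)=\bar q^{-1}\gamma(z)\cdot F\qquad(z>0)
\]
are opposite to both $B^+$ and $B^-$. The element $\bar q^{-1}\bar u_1$ is the
inverse of $\overline{u_2u_3tn}$, so it lies in $G_{>0}$. Thus $F(1)\in\B_{>0}$. By
(P3), $F(z)\in\B_{>0}$ for all $z>0$.

Write $(X,Y)=k\cdot(P,P^-)$. The flag $F$ is opposite to $H\subset Y$. So
$F=k\exp(\eta)l\cdot B^+$ for some $\eta\in\g_{-1}$ and $l\in L$. As $z\to0$, the flag
$\gamma(z)\cdot F=k\exp(z\eta)l\cdot B^+$ tends to $kl\cdot B^+\subset X$. Hence
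$\bar q^{-1}\cdot X$ contains a flag of $\B_{\geq0}$, which means that it lies in
$(G/P)_{\geq0}$. Letting $q\to1$ gives (1).
\end{proof}

\subsection{The inverse problem}
By the Iwasawa decomposition, every real point of $G/P$ is $X=k\cdot P$ with $k$
real and $k^\tr=k^{-1}$. So $X$ is opposite to $X^\perp=k\cdot P^-$, the operator
$\Gamma(z)$ is symmetric, and $A_i[X,X]$ is continuous in $X$. Taking limits in
Theorem \ref{thm:spectrum}, we see that \eqref{eq:lambda} defines a weakly
order-reversing map $\lambda(X,X):Q\to[0,1]$ for every $X\in(G/P)_{\geq0}$.

In the notation of \cite{LW}, the Le-diagram of such a point has shape $O_w$ when
$X$ lies in the Schubert cell $B^+\dot w\cdot P$.

\begin{theorem}\label{thm:inverse}
\begin{enumerate}
\item For $X\in(G/P)_{\geq0}$, the shape of the Le-diagram of $X$ is the set of
boxes at which $\lambda(X,X)$ is non-zero.
\item The map $X\mapsto\lambda(X,X)$ is a homeomorphism from $(G/P)_{>0}$ onto an
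open set of strictly order-reversing maps $Q\to(0,1)$.
\end{enumerate}
\end{theorem}

The proof of (2) reconstructs a map to $U^+$ from its poles and residues. This
device comes from the standard coordinates on spaces of monopoles
\cite{FKMM,GKLO}.

\begin{proof}
(1) We have $A_i[X,X]=(k^{-1}v_i,D(z)k^{-1}v_i)$ and $k^{-1}\in P\dot w^{-1}B^+$.
Elements of $P$ preserve the largest depth occurring in a vector. So by
\eqref{eq:depth} this polynomial has degree $d_i(O_w)$. Hence $\lambda_b\neq0$
exactly for the $d_i(O_w)$ smallest boxes with label $i$. These are the ones in
$O_w$.

(2) The map is continuous, and $|Q|=\dim G/P$. By invariance of domain, it suffices
to show that the polynomials $A_i=A_i[X,X]$ determine $X\in(G/P)_{>0}$.

Let $C_i(z)=(v_i,\Gamma(z)f_iv_i)$, and let $z_b$ be the root of $A_i$ belonging to
a box $b$ with label $i$. Since $\Gamma(z)$ is symmetric, \eqref{eq:FZ} gives
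\[
C_i(z_b)^2=-z_b^{\delta_{ij}}\prod_{l\neq i}
A_l(z_b)^{-\langle\alpha_i,\alpha_l^\vee\rangle}.
\]
This is non-zero by Theorem \ref{thm:spectrum} and (Q1). As $(G/P)_{>0}$ is
connected, the sign of $C_i(z_b)$ depends only on $b$. So the polynomials $A_l$
determine all the numbers $C_i(z_b)$.

Let $n(z)\in U^+$ be the last factor in the Gauss decomposition of $\gamma(z)$.
Then $n(1)=1$ and
\[
(v_i,n(z)v)=\frac{(v_i,\Gamma(z)v)}{A_i(z)}\qquad(v\in V_i).
\]
The functions $n\mapsto(v_i,nv)$ generate the coordinate ring of $U^+$. Each
numerator above has degree at most $d_i$, while $A_i$ has degree $d_i$. So $n(z)$
extends to a regular map on the Riemann sphere minus the roots of the $A_i$.

Let $z_0$ be one of these roots, and let $K=\{i:A_i(z_0)=0\}$. The nodes of $K$ are
pairwise non-adjacent. Let $L_K$ be the standard Levi subgroup with simple roots
indexed by $K$, and let $U_K^\pm$ be the unipotent radicals of the corresponding
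parabolic subgroups. Then $\gamma(z_0)\in B^-\dot wB^+$ with $w$ in the Weyl group
of $L_K$. So $\gamma(z_0)$ lies in the open set $U_K^-L_KU_K^+$, and the three
factors of $\gamma(z)$ in this product are regular near $z_0$. Since $L_K\cap U^+$
is the product of the commuting groups $x_i(\C)$ with $i\in K$, we obtain
\[
n(z)=\prod_{i\in K}x_i(\varphi_i(z))\cdot m(z),
\]
where $m(z)\in U_K^+$ is regular at $z_0$. Here
$\varphi_i=(v_i,n(z)f_iv_i)=C_i/A_i$. This function has a simple pole at $z_0$ with
residue $C_i(z_0)/A_i'(z_0)$.

Suppose that $\tilde X\in(G/P)_{>0}$ has the same polynomials as $X$, and let
$\tilde n(z)$ be the corresponding map. All the residues agree, so
$n(z)^{-1}\tilde n(z)$ is regular on the whole sphere. It is therefore constant,
and setting $z=1$ shows that $n=\tilde n$.

Finally let $M=\Ad(k)\mu$, so that $\gamma'(1)=-M$. The $\n^+$-component of $M$ is
$-n'(1)$. The $\n^-$-component is its transpose. The component in
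$\operatorname{Lie}T$ is determined by the numbers
$A_i'(1)=\langle\omega_i,\mu\rangle-(v_i,Mv_i)$. So $X$ and $\tilde X$ give the same
$M$. The Lie algebra of $X$ is the sum of the eigenspaces of $\ad M$ with
non-negative eigenvalues, and hence $X=\tilde X$.
\end{proof}

\section{Types $A$, $D$ and $E$}\label{sec:types}

Suppose $G$ is simply laced. Then $V_j$ has an orthonormal basis of extremal
vectors $\dot wv_j$, indexed by the order ideals $O=O_w$, and $\dot wv_j$ has depth
$d_j(O)$. The coordinates in this basis are the Pl\"ucker coordinates $p_O$ on
$G/P$. Taking $X=h\cdot P$ and $X'=g^\tr\cdot P$ in Theorem \ref{thm:main} gives the
following.

\begin{corollary}\label{cor:plucker}
For $X,X'\in(G/P)_{>0}$, the polynomial $\sum_Op_O(X)\,p_O(X')\,z^{d_j(O)}$ has
$d_j$ distinct negative roots.
\end{corollary}

\subsection{Type $A_{n-1}$}
Here $X$ and $X'$ are $j$-dimensional subspaces of $\R^n$, and $Q$ is a rectangle.
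Let $\Pi$ be the oblique projection onto $X'^\perp$ along $X$, and let $\Pi_i$ be
its leading $i\times i$ block. Then
\[
A_i[X,X'](z)=z^{-\max(0,\,i-j)}\det\bigl(1+(z-1)\Pi_i\bigr).
\]
Theorem \ref{thm:spectrum} says that all eigenvalues of all the $\Pi_i$ are real.
After the forced eigenvalues $0$ and $1$ are removed, they form a strictly
interlacing Gelfand--Tsetlin pattern.

For $n=2j$, totally positive points correspond to totally positive $j\times j$
matrices $Z,Z'$. The polynomial in Corollary \ref{cor:plucker} is then
$\det(1+zZ'^\tr Z)$. Every totally positive matrix is such a product, so we recover
the Gantmacher--Krein theorem.

\subsection{Type $(D_n,n)$}
The big cell consists of skew-symmetric $n\times n$ matrices, and the Pl\"ucker
coordinates are their principal Pfaffians, up to fixed signs. Let $Z,Z'$ be totally
positive skew-symmetric matrices in the sense of Boretsky, Calvo Cortes and El
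Maazouz \cite{BCE}. By Corollary \ref{cor:plucker},
\[
\sum_{|S|\text{ even}}\Pf_S(Z)\,\Pf_S(Z')\,z^{|S|/2}
\]
has $\lfloor n/2\rfloor$ distinct negative roots. By taking limits, it is
real-rooted for totally non-negative $Z,Z'$.

This is not a consequence of the signs of the Pfaffians. For $n=4$, let the only
non-zero entries above the diagonal be $Z_{12}=Z_{34}=1$ and $Z'_{14}=Z'_{23}=1$.
Every non-zero Pfaffian of either matrix has the sign that it has on totally
positive matrices \cite{BCE}. Yet the polynomial is $1+z^2$.

\subsection{Types $E_6$ and $E_7$}
We use Bourbaki's numbering. For the Cayley plane, the six polynomials have degrees
$2,2,3,4,3,2$. For the Freudenthal variety, the seven polynomials have degrees
$2,3,4,6,5,4,3$. Write each number $r_b$ in its box of the corresponding diagram in
\cite[Figure 2]{LW}, which has $16$ or $27$ boxes. Theorem \ref{thm:main} says that
the entries increase strictly along the rows and up the columns.

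\end{document}
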